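# On the Resizing Strength of Small Complete Posets in Univalent Foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much impredicativity it takes for a complete poset to be small in constructive univalent foundations. De Jong and Escardó derived resizing for the type of ¬¬-stable propositions from a nontrivial small complete poset, and resizing for the type of all propositions from a positive one. Our first main result needs neither hypothesis. Every small complete poset determines a nucleus whose type of stable propositions is small, and every such nucleus arises in this way. The same holds for injective types of any homotopy level and for complete categories. Secondly, we show that this classification does not collapse. Given any sequence of Grothendieck topologies on a small category, we construct a model whose $n$-th universe admits exactly those nuclei that lie above the $n$-th topology. Thirdly, we construct a model of univalent foundations in which every universe satisfies the generalized uniformity principle.

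## 1. Introduction

We work in univalent foundations without excluded middle or resizing axioms. Write $\Omega$ for the type of propositions in a universe $\mathcal V$, and call a type *small* if it is equivalent to a type in $\mathcal V$. De Jong and Escardó [dJE23, Section 4.4] proved two equivalences for a class of posets that includes sup-lattices, dcpos and bounded complete posets:

- there is a *nontrivial* small such poset if and only if the type of ¬¬-stable propositions is small;
- there is a *positive* small such poset if and only if $\Omega$ is small.

Our first main result (Theorem 3.7) applies to every small poset in their class. We attach to the poset a nucleus $j:\Omega\to\Omega$ and prove that the type $\Omega_j$ of $j$-stable propositions is small. Conversely, every nucleus with small $\Omega_j$ comes from a small complete lattice. Nontriviality forces $j\le\neg\neg$ and positivity forces $j=\mathrm{id}$, which gives the two equivalences above. The theorem also covers injective types and categories, with no restriction on homotopy levels.

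Secondly, we prove that this conclusion is optimal. If $\Omega_j$ is small and $j\le k$, then $\Omega_k$ is small. Theorem 4.5 shows that there are no other implications between the nuclei induced by Grothendieck topologies on any small category, whether in one universe or across universes. For example, we can prescribe separately for each universe that it has positive small complete posets, or nontrivial but no positive ones, or only discrete ones. The universes of these models are univalent and closed under pushouts and set quotients.

Finally, the same method gives a model of the generalized uniformity principle in every universe (Theorem 5.2). The existence of a model of univalent foundations validating this principle was left open in [dJE23, Section 1.2].

### 1.1. Related work

The closest result after [dJE23] is [dJE26, Theorem 7.12]: a small algebraically injective type with two distinct points makes the type of ¬¬-stable propositions small. That theorem does not apply to connected types, and it does not give the exact strength of a particular injective type. Theorem 3.7 does both. We take from these two papers the idea of exhibiting a type of propositions as a retract. Our nuclei are defined using null types, for which see [RSS20].

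In the set theory CZF, the uniformity principle [vdB06] is used to show that it is consistent to have no nontrivial set-sized complete posets [Cur10] or injective sets [ABGS13]. In type theory, Swan observed that ¬¬-resizing is unprovable for reasons of proof-theoretic strength; see [dJE26, Section 2.3]. Swan also constructed classifiers of ¬¬-stable propositions in cubical models [Swa26], and Uemura refuted propositional resizing in cubical assemblies [Uem19]. These results already point to a gap between weak and full resizing. What we add is control over every nucleus in every universe. A reviewer of [dJE23] suggested that Uemura's model might validate uniformity. Our models are different.

The idea of taking the small types of a presheaf model to be the discrete ones comes from models of parametricity [AGJ14, Abe24], and grading discreteness by levels appears in [ND18]. Lord [Lor25] studies the axiom that small types are null for their universe, and models of that axiom. We claim no originality for these ideas.

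### 1.2. Organization

*Section 2*: Small nuclei and a factorization criterion. *Section 3*: The resizing strength of small posets, injective types and categories. *Section 4*: Models with prescribed small nuclei. *Section 5*: Uniformity. *Section 6*: Conclusion and open questions.

## 2. Foundations and Small Nuclei

Our type theory is that of [dJE23, Section 2]: intensional Martin-Löf type theory with function extensionality, propositional extensionality, and universes closed under propositional truncation. Sections 2 and 3 do not use univalence. We fix a universe $\mathcal V$ and silently replace small types by their copies in $\mathcal V$.

### 2.1. The Notion of a Small Nucleus

**Definition 2.1** (Nucleus, smallness). A *nucleus* is a map $j:\Omega\to\Omega$ such that $P\to jP$ and $(P\to jQ)\to(jP\to jQ)$ for all $P,Q:\Omega$. A proposition $P$ is *$j$-stable* if $jP\to P$. We write $\Omega_j$ for the set of $j$-stable propositions and call $j$ *small* if $\Omega_j$ is small. Nuclei are ordered by pointwise implication.

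Nuclei are monotone and idempotent. If $Q$ is $j$-stable, then so is $R\to Q$ for any $R:\Omega$, and the $j$-stable propositions are closed under small products. The principles *$\Omega$-resizing* and *$\Omega_{\neg\neg}$-resizing* say that the nuclei $\mathrm{id}$ and $\neg\neg$ are small.

**Lemma 2.2.** *A nucleus $j$ is small if and only if we have a small type $A$ and maps $s:\Omega\to A$ and $r:A\to\Omega$ with $r\circ s=j$.*

*Proof.* If $j$ is small, take $A=\Omega_j$. Conversely, $r'=j\circ r:A\to\Omega_j$ is a retraction of the restriction of $s$ to $\Omega_j$. Contracting singletons gives
$$\sum_{a:A}(s(r'a)=a)\ \simeq\sum_{P:\Omega_j}\sum_{a:A}(r'a=P)\times(sP=a)\ \simeq\sum_{P:\Omega_j}(r'(sP)=P).$$
The first type is small. The last is equivalent to $\Omega_j$, because $\Omega_j$ is a set. ∎

The second half of this proof is the case for sets of [dJE23, Theorem 2.13], which says that retracts of small types are small.

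**Corollary 2.3.**

1. *If $j$ is small and $j\le k$, then $k$ is small.*
2. *The pointwise meet of a small family of small nuclei is small.*
3. *If $j$ is small and $\neg j\bot$, then $\Omega_{\neg\neg}$-resizing holds.*

*Proof.* For (1), the nucleus $k=k\circ j$ factors through $\Omega_j$. For (2), the meet of $(j_i)_i$ factors through $\prod_i\Omega_{j_i}$. For (3), $jP$ and $\neg P$ together imply $j\bot$, so $j\le\neg\neg$ and (1) applies. ∎

### 2.2. The Nucleus of a Family of Types

**Definition 2.4** (Null type, $\nu_H$). For $P:\Omega$, a type $X$ is *$P$-null* if the map $c_P:X\to X^P$ that forms constant functions is an equivalence. For a small family $H=(H_i)_{i:I}$ of small types, $\nu_H(P)$ is the proposition that every $H_i$ is $P$-null.

If the $H_i$ are propositions, then $\nu_H(P)$ is $\forall_i((P\to H_i)\to H_i)$. In general, $\nu_H(\bot)$ says that every $H_i$ is contractible.

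**Lemma 2.5.** *The map $\nu_H$ is a nucleus.*

*Proof.* If $P$ holds, then every type is $P$-null. Now assume $\nu_H(P)$ and $P\to\nu_H(Q)$, and let $X=H_i$. The composites
$$X\xrightarrow{c_P}X^P\xrightarrow{(c_Q)^P}(X^Q)^P\qquad\text{and}\qquad X\xrightarrow{c_Q}X^Q\xrightarrow{(c_P)^Q}(X^P)^Q$$
agree up to exchanging the arguments. The maps $c_P$ and $(c_P)^Q$ are equivalences by the first assumption. By the second, $(c_Q)^P$ is a product over $P$ of equivalences. Hence $c_Q$ is an equivalence. ∎

## 3. Small Complete Structures

We introduce three weak notions of completeness and attach a nucleus to each. We then factor each nucleus through a small type and deduce the main theorem.

### 3.1. Posets, Injective Types and Categories

**Definition 3.1** ($\delta$-complete poset [dJE23]). A poset $(X,\sqsubseteq)$ is *$\delta$-complete* if for all $x\sqsubseteq y$ and $P:\Omega$, the family $1+P\to X$ with values $x$ on $1$ and $y$ on $P$ has a supremum $\Delta_{x,y}(P)$. It is *small* if its carrier and the values of its order are small. In that case its *nucleus* is
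$$P\mapsto\forall_{x\sqsubseteq y}\big((P\to x=y)\to x=y\big).$$

The poset is *nontrivial* if we are given $x\sqsubseteq y$ with $x\ne y$. It is *positive* if we are given $x\sqsubseteq y$ such that $\Delta_{x,z}(P)=z$ implies $P$ for all $z\sqsupseteq y$ and $P:\Omega$. Sup-lattices, dcpos and bounded complete posets, taken with respect to families indexed in $\mathcal V$, are all $\delta$-complete.

**Definition 3.2** (Injective type). A type $X$ is *injective* if for each $P:\Omega$ we are given a section $e_P$ of $c_P:X\to X^P$. The *nucleus* of a small type $X$ is $\nu_X$.

This condition is called algebraic flabbiness in [Esc21]. Lemmas 19 and 20 of that paper show it to be logically equivalent to having specified extensions along all embeddings between types in $\mathcal V$.

**Definition 3.3** (Category with subsingleton copowers). A *category* consists of a type of objects and types of morphisms, with identities and composition satisfying the unit and associativity laws. We assume no truncation, coherence or univalence conditions.

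The category has *subsingleton copowers* if for each $P:\Omega$ and object $x$ we are given an object $P\cdot x$ and a map $\iota:P\to\hom(x,P\cdot x)$ such that composition with $\iota$ is an equivalence $\hom(P\cdot x,z)\simeq\hom(x,z)^P$ for every $z$. *Subsingleton powers* are dual. The category is *small* if its types of objects and morphisms are small. Its *nucleus* is then $\nu_{\hom}$.

We call a small structure of any of these three kinds *degenerate* if its nucleus satisfies $j\bot$. For a poset this means that it is discrete, that is, $x\sqsubseteq y$ implies $x=y$. For a type it means contractibility. For a category it means that all types of morphisms are contractible.

### 3.2. Factorization Lemmas

**Lemma 3.4.** *Let $X$ be a $\delta$-complete poset with order in any universe, and let $i:X\to A$ be a left-cancellable map to a small type. For every small family $(x_t\sqsubseteq y_t)_{t:T}$, the nucleus*
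$$j(P)=\forall_{t:T}\big((P\to x_t=y_t)\to x_t=y_t\big)$$
*is small.*

*Proof.* The carrier of a poset is a set, so $x=y$ is equivalent to the small proposition $\|ix=iy\|$. Thus $j$ is a nucleus by Lemma 2.5.

For $x\sqsubseteq y$, the equation $\Delta_{x,y}(P)=x$ holds exactly when $x$ is an upper bound of the defining family. By antisymmetry, this means $P\to x=y$. Hence $j=r\circ s$, where $s:\Omega\to A^T$ and $r:A^T\to\Omega$ are given by
$$s(P)(t)=i(\Delta_{x_t,y_t}(P)),\qquad r(a)=\forall_{t:T}\big(\|a(t)=ix_t\|\to x_t=y_t\big).$$
Apply Lemma 2.2. ∎

**Lemma 3.5.** *The nucleus of a small injective type is small.*

*Proof.* Define $s:\Omega\to X^X$ by $s(P)=e_P\circ c_P$, and let $r(g)$ say that $g$ is an equivalence. If $c_P$ is an equivalence, then so are its section $e_P$ and the composite $s(P)$. If $s(P)$ is an equivalence, then $c_P$ has a retraction as well as a section, so it is an equivalence. Thus $r\circ s=\nu_X$, and Lemma 2.2 applies. ∎

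**Lemma 3.6.** *The nucleus of a small category with subsingleton copowers, or with subsingleton powers, is small.*

*Proof.* A category and its opposite have the same nucleus, so it suffices to treat copowers. Let $\nabla_{P,x}:P\cdot x\to x$ correspond to the constant family $p\mapsto\mathrm{id}_x$. By the unit and associativity laws, the composite
$$\hom(x,z)\xrightarrow{-\circ\nabla_{P,x}}\hom(P\cdot x,z)\simeq\hom(x,z)^P$$
is $c_P$. So $\hom(x,z)$ is $P$-null if and only if the first map is an equivalence.

Put $A=\prod_x\sum_y\hom(y,x)$ and $s(P)(x)=(P\cdot x,\nabla_{P,x})$. Let $r(a)$ say that, for all $x$ and $z$, precomposition with the morphism in $a(x)$ is an equivalence on morphisms into $z$. Then $r\circ s=\nu_{\hom}$, and Lemma 2.2 applies. ∎

### 3.3. Small Completeness and Resizing

**Theorem 3.7.** *For a nucleus $j$, the following are logically equivalent:*

1. *$j$ is small;*
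2. *$j$ is the nucleus of a small $\delta$-complete poset;*
3. *$j$ is the nucleus of a small injective type;*
4. *$j$ is the nucleus of a small category with subsingleton copowers, or with subsingleton powers.*

*When they hold, the complete lattice $\Omega_j$ witnesses all of (2)–(4). So in (2) we may equally ask for a sup-lattice, a dcpo or a bounded complete poset, and in (4) for a complete and cocomplete category.*

*Proof.* Each of (2)–(4) implies (1) by Lemmas 3.4–3.6. In Lemma 3.4 we take $i=\mathrm{id}$ and the family of all comparable pairs.

Conversely, let $j$ be small. Ordered by implication, $\Omega_j$ is a small poset with infima $\forall_iQ_i$ and suprema $j(\exists_iQ_i)$ of small families. It is injective, with $e_P(\varphi)=\forall_{p:P}\,\varphi(p)$. Since $\Omega_j$ is a set and $c_P$ has a section, $\Omega_j$ is $P$-null exactly when $c_P$ is left-cancellable. Its three nuclei therefore send $P$ to $\forall_H((P\to H)\to H)$, where $H$ ranges, respectively, over

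- the propositions $Q=R$ with $Q\sqsubseteq R$ in $\Omega_j$;
- the propositions $Q=R$ with $Q,R:\Omega_j$;
- the propositions $Q\to R$ with $Q,R:\Omega_j$.

Every such $H$ is $j$-stable, so $jP$ implies $(P\to H)\to H$. In the other direction, each of the three ranges contains a proposition equivalent to $jP$, and $(P\to jP)\to jP$ implies $jP$. So all three nuclei equal $j$. ∎

**Corollary 3.8.** *For each of the three kinds of small structure:*

1. *there is one that is not degenerate if and only if $\Omega_{\neg\neg}$-resizing holds;*
2. *there is one whose nucleus is the identity if and only if $\Omega$-resizing holds.*

*Proof.* Combine Theorem 3.7 with Corollary 2.3(3). ∎

In particular, a small injective type that is not contractible gives $\Omega_{\neg\neg}$-resizing, even if it is connected.

A nontrivial poset is not discrete. A positive small poset has the identity as its nucleus $j$. Indeed, given $jP$, apply it to the pair $\Delta_{x,y}(P)\sqsubseteq y$. This gives $\Delta_{x,y}(P)=y$ and hence $P$. So Corollary 3.8 contains the theorem of [dJE23].

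Being non-discrete and having the identity as nucleus are both propositions. Hence the versions of that theorem with truncated hypotheses also follow, without the univalence assumption made in [dJE23]. The smallness hypothesis can be weakened too.

**Corollary 3.9.** *Let $X$ be a $\delta$-complete poset with order in any universe and a left-cancellable map $i$ to a small type. If $X$ is nontrivial, then $\Omega_{\neg\neg}$-resizing holds. If $X$ is positive, then $\Omega$-resizing holds.*

*Proof.* In the first case, apply Lemma 3.4 to the given pair $x\sqsubseteq y$. In the second, the maps $P\mapsto i(\Delta_{x,y}(P))$ and $a\mapsto\|a=iy\|$ compose to the identity of $\Omega$, so Lemma 2.2 applies. ∎

### 3.4. Unspecified Extensions

Call $X$ *flabby* if every $c_P:X\to X^P$ is a surjection. *Set replacement* says that the image of a map from a small type to a set with small identity types is small. It follows from the existence of small set quotients [dJE23, Section 3.4].

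**Proposition 3.10.** *Assume set replacement, and let $X$ be small. Then $\nu_X$ is small if either*

1. *every $c_P$ has an unspecified section, or*
2. *$X$ is a flabby set.*

*Proof.* (1) Define $X^X\to\Omega_{\nu_X}$ by $g\mapsto\nu_X(g\text{ is an equivalence})$. The proof of Lemma 3.5 shows that this map is surjective, so set replacement applies.

(2) A surjection between sets is an equivalence exactly when it is left-cancellable. So $\nu_X$ is the meet over $x,y:X$ of the nuclei $b(P)=((P\to x=y)\to x=y)$. By Corollary 2.3(2) and set replacement, it suffices to show that the map $X\to\Omega_b$ sending $z$ to $(z=x\to x=y)$ is surjective.

Let $P$ be $b$-stable. The subset
$$\{w:X\mid(P\wedge w=y)\vee((P\to x=y)\wedge w=x)\}$$
is a subsingleton. By flabbiness there exists $z$ equal to each of its elements. If $P$ holds, then $z=y$, so $z=x\to x=y$. Conversely, assume $z=x\to x=y$. Then $P\to x=y$ implies $z=x$ and hence $x=y$. So $b(P)$ holds, and therefore $P$ does. ∎

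## 4. Models with Prescribed Small Nuclei

We now show that Theorem 3.7 is sharp. In this section and the next, the metatheory is ZFC with $\omega+\omega$ inaccessible cardinals. Presheaves take values in spaces unless stated otherwise, and $y$ denotes the Yoneda embedding. We use three standard results.

- **(F1)** [Shu19, Section 11] Every Grothendieck ∞-topos has a presentation that interprets Martin-Löf type theory with function extensionality, W-types, truncations and pushouts. For each sufficiently large inaccessible $\lambda$, it has a strict univalent universe that classifies the $\lambda$-small families and is closed under the basic type formers.
- **(F2)** [Lur09, Proposition 5.2.7.12] A functor with a fully faithful right adjoint is a localization. Restriction of presheaves along it is fully faithful, and the image consists of the presheaves that invert the unit morphisms.
- **(F3)** Let $\kappa$ be inaccessible and $L$ a $\kappa$-small ∞-category. Mapping spaces between presheaves on $L$ with $\kappa$-small values are $\kappa$-small. A polynomial functor built from such presheaves preserves $\mu$-filtered colimits for some regular $\mu<\kappa$. So its initial chain converges before $\kappa$, to its W-type.

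### 4.1. Universes from Stratifications

**Definition 4.1** (Stratification). Let $C$ be a small category with classes of morphisms $W_0\supseteq W_1\supseteq\cdots$, and let $\kappa_0<\kappa_1<\cdots$ be inaccessibles. Write $L_n(c)$ for the ∞-categorical localization of $C/c$ at the morphisms in $W_n$. These data form a *stratification* if:

- **(S1)** every $L_n(c)$ is essentially $\kappa_n$-small;
- **(S2)** for $w:c'\to c$ in $W_n$, restriction of presheaves along the induced functor $L_n(c')\to L_n(c)$ is fully faithful;
- **(S3)** for $w:c'\to c$ in $W_{n+1}$, the functor $L_n(c')\to L_n(c)$ is an equivalence.

Let $A\to\Gamma$ be a map of presheaves on $C$, and write $A_\gamma$ for its fibre over $\gamma\in\Gamma(c)$. The family $A$ is *$n$-invariant* if $A_\gamma\to A_{\gamma w}$ is an equivalence whenever $w\in W_n$. It is *$n$-small* if, in addition, every $A_\gamma$ is $\kappa_n$-small. Thus the $n$-invariant families over $y(c)$ are the presheaves on $L_n(c)$.

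**Proposition 4.2.** *A stratification gives a model in presheaves on $C$ with univalent universes $\mathcal U_0:\mathcal U_1:\cdots$, in which a family is $\mathcal U_n$-small exactly when it is $n$-small. The universes contain $0$, $1$ and $\mathbb N$, and are closed under $\Sigma$, $\Pi$, $+$ and identity types. Up to equivalence, they are also closed under truncations, pushouts, set quotients and W-types.*

Closure up to equivalence means that the computation rules hold as identifications. This is all that [dJE23] asks of truncations and quotients.

*Proof.* Constant families with $\kappa_n$-small fibres are $n$-small. Sums, identity types, colimits and truncations are computed fibrewise, so they preserve $n$-smallness.

Let $A\to\Gamma$ and $B\to A$ be $n$-invariant. The fibre of $\Pi_AB$ over $\gamma\in\Gamma(c)$ is the space of sections of $\gamma^*B\to\gamma^*A$, which is a map of presheaves on $L_n(c)$. By (S2), restriction along a morphism in $W_n$ is an equivalence on this space. If $A$ and $B$ are $n$-small, the space is $\kappa_n$-small by (S1) and (F3). So $\Pi$ preserves $n$-invariance and $n$-smallness.

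It follows that the presheaves on $L_n(c)$ are closed under limits, colimits and dependent products within the presheaves on $C/c$. The initial chain of a W-type formed from $n$-small data can therefore be computed over $L_n(c)$. By (F3), the W-type is $n$-small.

The $n$-small families are classified by the presheaf $U_n$, where $U_n(c)$ is the space of presheaves on $L_n(c)$ with $\kappa_n$-small values. This space is $\kappa_{n+1}$-small by (S1), and $U_n$ inverts $W_{n+1}$ by (S3). So $U_n\to1$ is $(n+1)$-small. Every $n$-small family is also $(n+1)$-small.

To obtain strict universes, use (F1) to choose universes $\mathcal U'_0:\mathcal U'_1:\cdots$ at inaccessibles above $|C|$ and all the $\kappa_n$. The presheaf $U_n$ is a subobject of $\mathcal U'_n$, so it is given by a proposition-valued predicate $\varphi_n$. Put $\mathcal U_n=\sum_{A:\mathcal U'_n}\varphi_n(A)$, with decoding through the first projection. This universe is univalent, being a subtype of a univalent universe. The preceding paragraphs show that $\varphi_n$ is preserved by the type formers and that $\varphi_{n+1}$ holds of $\mathcal U_n$. ∎

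### 4.2. The Stratification of a Sequence of Topologies

Fix a small category $D$ and Grothendieck topologies $J_0,J_1,\ldots$ on it. We allow the empty sieve to cover.

For $d\in D$, let $\mathcal K_n(d)$ be the category of those presheaves $K$ of hereditarily finite sets on $D/d$ such that

- $K$ has a global element, and
- $K(f)$ is a singleton for all $f$ in some $J_n$-covering sieve on $d$.

These categories are closed under finite products, and under restriction $f^*$ along morphisms $f$ of $D$.

**Definition 4.3** (The category $C$). An object of $C$ is a sequence $c=(d,K_0,K_1,\ldots)$ with $K_n\in\mathcal K_n(d)$. A morphism $(d',K'_\bullet)\to(d,K_\bullet)$ is a morphism $f:d'\to d$ together with maps $K'_n\to f^*K_n$. We say that it *lies over* $f$. The category $C_n$ is defined in the same way using only $K_0,\ldots,K_n$, and $p_n:C\to C_n$ is the forgetful functor.

For $K\in\mathcal K_n(d)$, let $c\times K$ be the result of replacing $K_n$ by $K_n\times K$. We call $c\times K\to c$ an *$n$-projection*. Each global element of $K$ gives a section of it.

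Let $V_n$ be the class of morphisms inverted by $p_n$, and let $W_n$ consist of $V_n$ and the $n$-projections. Then $W_{n+1}\subseteq V_n\subseteq W_n$. Choose inaccessibles $|C|<\kappa_0<\kappa_1<\cdots$.

**Lemma 4.4.** *These data form a stratification. Moreover, the families over $y(c)$ that invert $V_n$ are exactly the presheaves on $C_n/p_nc$.*

*Proof.* Condition (S1) holds by the choice of $\kappa_0$.

The functor $C/c\to C_n/p_nc$ has a fully faithful right adjoint, which extends an object lying over $f$ by the components $f^*K_m$ for $m>n$. The unit morphisms lie in $V_n$. By (F2), this functor is the localization at $V_n$, which proves the second claim.

Consequently $L_n(c)$ is the localization of $C_n/p_nc$ at the $n$-projections, and every morphism $c'\to c$ in $V_n$ induces an equivalence $L_n(c')\simeq L_n(c)$. This proves (S3), and (S2) for morphisms in $V_n$.

It remains to prove (S2) for an $n$-projection $w:c\times K\to c$. For $n$-invariant $A$ and $B$ over $y(c)$, we must show that
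$$\mathrm{Map}_{y(c)}(A,B)\to\mathrm{Map}_{y(c)}\big(A\times_{y(c)}y(c\times K),\,B\big)$$
is an equivalence. We prove this for arbitrary $A$. Both sides turn colimits in $A$ into limits, so we may take $A=y(e)$ for some $e\to c$ lying over $f$. The pullback is then $y(e\times f^*K)$, and $B$ inverts the $n$-projection $e\times f^*K\to e$. ∎

We next describe the propositions of the resulting model. Every sieve inverts split epimorphisms, and hence $n$-projections. So Lemma 4.4 gives
$$\Omega_{\mathcal U_n}(c)=\{\text{sieves on }p_nc\text{ in }C_n\}.$$

For a sieve $R$ on $d$ and an object $c$ of $C_n$ over $d$, let $R^c$ be the sieve of morphisms into $c$ that lie over a member of $R$. Given any topology $J$ on $D$, say that a sieve on $c$ *covers* if it contains $R^c$ for some $J$-covering $R$.

This is the topology induced on a fibred category in the sense of Giraud [Gir72]. Stability is immediate. For transitivity, note that every morphism over $f$ factors through the cartesian lift $\bar f:f^*c\to c$. So a sieve $Z$ covers exactly when $Z_D=\{f\mid\bar f\in Z\}$ covers in $D$, and $f^*(Z_D)=(\bar f^*Z)_D$.

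We therefore have a nucleus $\widetilde J$ on $\Omega_{\mathcal U_n}$, given by
$$\widetilde J(Z)=\{h\mid h^*Z\text{ covers}\}.$$
Since $R^c$ covers if and only if $R$ does, we have $\widetilde J\le\widetilde{J'}$ if and only if $J\subseteq J'$.

### 4.3. The Small Nuclei of the Model

**Theorem 4.5.** *Let $J_0,J_1,\ldots$ be any Grothendieck topologies on a small category. In the model above, the following holds for every $n$: a nucleus $k$ on $\Omega_{\mathcal U_n}$ is $\mathcal U_n$-small if and only if $\widetilde{J_n}\le k$.*

*Proof.* Let $k$ be a nucleus at stage $c$. The presheaf $\Omega_{\mathcal U_n}$ inverts $V_n$. So does the family $\Omega_k$ over $y(c)$, which is the equalizer of $k$ and the identity. By Lemma 4.4 we may work in $C_n/p_nc$, and we omit $p_n$. The fibres of $\Omega_k$ are $\kappa_n$-small. Hence $\Omega_k$ is $\mathcal U_n$-small exactly when
$$w^*:\Omega_k(e)\to\Omega_k(e\times K)\tag{$*$}$$
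is bijective for every $e\to c$ and every $n$-projection $w:e\times K\to e$.

Suppose that $\widetilde{J_n}\le k$. Let $s$ be a section of $w$. Since $s^*w^*=\mathrm{id}$, it suffices to prove that $Z=w^*s^*Z$ for each $Z\in\Omega_k(e\times K)$.

Choose a $J_n$-covering sieve $R$ on which $K$ has singleton values. Every $h\in R^{e\times K}$ satisfies $swh=h$. So $Z$ and $w^*s^*Z$ have the same intersection with the covering sieve $R^{e\times K}$. Both are $k$-stable, hence $\widetilde{J_n}$-stable, and so they are equal.

Conversely, suppose that every map $(*)$ is bijective. Let $e\to c$ be given, with $e$ over $d$, and let $R$ be a $J_n$-covering sieve on $d$.

**Claim.** *The sieve $k(R^e)$ is maximal.*

*Proof of claim.* Let $K(f)$ be $\{0,1\}$ for $f\notin R$, and its one-point quotient for $f\in R$. Then $K\in\mathcal K_n(d)$, and its global elements $0$ and $1$ give sections $s_0$ and $s_1$ of $w:e\times K\to e$.

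Let $Z$ be the sieve generated by $s_0$. Then $s_0^*Z$ is maximal. A morphism $h$ lying over $f$ belongs to $s_1^*Z$ exactly when $s_1h=s_0h$. The $n$-th component of the domain of $h$ has a global element, so this happens exactly when $0=1$ in $K(f)$. Thus $s_1^*Z=R^e$.

By $(*)$ we have $kZ=w^*Y$ for some $Y$. Naturality of $k$ now gives
$$k(R^e)=s_1^*(kZ)=Y=s_0^*(kZ)=k(\top)=\top,$$
which proves the claim.

Finally, let $Y$ be a sieve at any stage over $c$, and let $h\in\widetilde{J_n}(Y)$. Then $h^*Y$ contains a sieve of the form in the claim. So $h^*(kY)=k(h^*Y)$ is maximal, which means that $h\in kY$. Hence $\widetilde{J_n}\le k$. ∎

In particular, for any topology $J$ on $D$, the nucleus $\widetilde J$ is small in $\mathcal U_n$ if and only if $J_n\subseteq J$. By Theorem 3.7, this is exactly when it is the nucleus of a $\mathcal U_n$-small complete poset, injective type or complete category.

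**Corollary 4.6.** *Choose, independently for each $n$, one of the following statements about $\mathcal U_n$:*

1. *every small structure of Section 3.1 is degenerate;*
2. *$\Omega_{\neg\neg}$-resizing holds and $\Omega$-resizing is false, so there is a nontrivial small sup-lattice but no positive small $\delta$-complete poset;*
3. *$\Omega$-resizing holds.*

*There is a model as in Proposition 4.2 that satisfies all the chosen statements.*

*Proof.* Let $D$ be the poset of negative integers. Let $J_n$ consist of all sieves in case (1), the nonempty sieves in case (2), and the maximal sieves in case (3).

In case (1), $\widetilde{J_n}$ is constantly $\top$, so every small nucleus is too. In case (3), $\widetilde{J_n}$ is the identity. In case (2), $\widetilde{J_n}\bot=\bot$, so $\widetilde{J_n}\le\neg\neg$. Also, every object of $D$ has a non-maximal covering sieve, so $\widetilde{J_n}\le\mathrm{id}$ holds at no stage. Now apply Theorems 4.5 and 3.7. ∎

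**Corollary 4.7.** *It is consistent that every proposition in every universe is $\mathcal U_0$-small, while every $\mathcal U_0$-small $\delta$-complete poset is discrete.*

*Proof.* Choose (1) for $n=0$ and (3) for $n>0$. For $n>0$, all objects of $\mathcal K_n(d)$ are terminal. So $C_n\simeq C_0$ and $\Omega_{\mathcal U_n}\simeq\Omega_{\mathcal U_0}$ by the canonical maps. ∎

## 5. Uniformity in Every Universe

In CZF, the generalized uniformity principle says that $\forall x\,\exists a\in A\,\varphi(x,a)$ implies $\exists a\in A\,\forall x\,\varphi(x,a)$ for every set $A$. In type theory we can let $x$ range over any flabby type.

The *generalized uniformity principle for $\mathcal V$* states that
$$\big(\forall_{x:X}\exists_{a:A}R(x,a)\big)\to\exists_{a:A}\forall_{x:X}R(x,a)$$
for every $A:\mathcal V$, every type $X$ that is flabby with respect to the propositions in $\mathcal V$, and every proposition-valued relation $R$. Here $X$ and $R$ may lie in any universes. Examples of such $X$ are $\Omega$, the univalent universe $\mathcal V$ itself [Esc21] and, given set quotients, the type of iterative sets [dJE26].

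Fix inaccessibles $\kappa_0<\kappa_1<\cdots$. Let $C$ now be a small skeleton of the following category. An object is a chain of surjections
$$S=(S_0\twoheadleftarrow S_1\twoheadleftarrow\cdots)$$
between nonempty sets with $|S_n|<\kappa_n$. A morphism is a sequence of functions commuting with the surjections. Let $W_n$ consist of the morphisms that are bijective at the levels below $n$ and surjective at level $n$.

**Lemma 5.1.** *These data form a stratification.*

*Proof.* Let $D_n(S)$ be the category of finite chains $T_0\twoheadleftarrow\cdots\twoheadleftarrow T_n$ of the same kind over $(S_0,\ldots,S_n)$ such that $T_n\to T_{n-1}\times S_n$ is injective. We read $T_{-1}$ as a singleton. This category is essentially $\kappa_n$-small.

For $w:S'\to S$ in $W_n$, define $q_w:C/S'\to D_n(S)$ by
$$q_w(E)=\big(E_0,\ldots,E_{n-1},\ \mathrm{im}(E_n\to E_{n-1}\times S_n)\big).$$
For $T\in D_n(S)$, define a chain $r_w(T)$ over $S'$ by
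$$r_w(T)_m=T_m\quad(m<n),\qquad r_w(T)_m=T_n\times_{S_n}S'_m\quad(m\ge n).$$
Since $w$ is surjective at level $n$, this is a chain of surjections and $q_wr_w(T)\cong T$.

A morphism $E\to r_w(T)$ over $S'$ amounts to a morphism $(E_0,\ldots,E_n)\to T$ over $(S_0,\ldots,S_n)$. By the injectivity condition on $T$, the latter factors uniquely through $q_w(E)$. So $r_w$ is a fully faithful right adjoint of $q_w$.

For $w=\mathrm{id}$, the functor $q_w$ inverts $W_n$, and its unit morphisms lie in $W_n$. By (F2), $L_n(S)\simeq D_n(S)$. This gives (S1). It also gives (S3), because $D_n(S)$ depends only on $(S_0,\ldots,S_n)$.

For general $w$, restriction along $q_w$ is fully faithful by (F2). It is the functor in (S2) followed by the full inclusion into presheaves on $C/S'$. This proves (S2). ∎

**Theorem 5.2.** *In the model given by this stratification, every universe $\mathcal U_n$ satisfies the generalized uniformity principle.*

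*Proof.* Let $A$, $X$ and $R$ be given at stage $S$, with $A$ being $n$-small and $X$ flabby for $\mathcal U_n$. Suppose that $\forall_x\exists_aR(x,a)$ holds at $S$. Existential quantifiers in presheaves are computed stagewise, so we need $a\in A(S)$ such that $\forall_xR(x,a)$ holds at $S$.

Suppose there is no such $a$. Let $a$ range over representatives of the components of $A(S)$, of which there are fewer than $\kappa_n$. For each $a$, choose $f^a:S^a\to S$ and $x^a\in X(S^a)$ over $f^a$ such that $R(x^a,a\cdot f^a)$ fails at $S^a$. Put
$$T_m=S_m\quad(m<n),\qquad T_m=S_m\sqcup\coprod_aS^a_m\quad(m\ge n).$$
The maps $f^a$ make $T$ an object of $C$ and give a morphism $w:T\to S$ in $W_n$. Define $g^a:S^a\to T$ to be $f^a$ below level $n$ and the inclusion from level $n$ on. Then $wg^a=f^a$.

A morphism of $C$ is determined by its components from level $n$ on, so each $g^a$ is a monomorphism. All the sets involved are nonempty, so no morphism factors through two different $g^a$. Hence $Z=\coprod_ay(S^a)$ is a sieve on $T$.

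A morphism $h:E\to T$ factors through $g^a$ exactly when

- $h_n$ takes its values in $S^a_n$, and
- for each $m<n$, the composite $E_n\to S^a_n\to S^a_m$ factors through $E_n\twoheadrightarrow E_m$.

Precomposing $h$ with a morphism in $W_n$ does not change the truth of either condition. So $Z$ is a proposition in $\mathcal U_n$ at stage $T$.

The elements $x^a$ form a section of $X$ over $Z$. By flabbiness there is $x\in X(T)$ with $x\cdot g^a\simeq x^a$ for all $a$. By hypothesis, $R(x,a')$ holds for some $a'\in A(T)$. Since $A$ inverts $w$, we have $a'\simeq a\cdot w$ for one of our representatives $a$. Restricting along $g^a$ gives $R(x^a,a\cdot f^a)$, a contradiction. ∎

Taking $A=X$ and $R$ to be equality shows that every small flabby set in this model is a singleton, in every universe. This is the univalent counterpart of [ABGS13, Corollary 10].

## 6. Conclusion

We have shown that the resizing strength of a small complete poset, injective type or complete category is measured by one nucleus, and that the nuclei that occur are exactly those with a small type of stable propositions. Our first family of models makes any Grothendieck topology the exact threshold for smallness, independently in each universe. A further model validates generalized uniformity in all universes at once.

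Two questions remain. The small nuclei are closed upwards and under small meets, and in our models they always have a least element. We do not know which collections without a least element can occur. We also leave open whether set replacement can be removed from Proposition 3.10.
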